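# Convergence to generalized Barenblatt solutions for the full compressible Euler equations with time-dependent damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large time behavior of finite-mass entropy solutions to the full (non-isentropic) Euler equations with damping $-(1+t)^{-\lambda}\rho u$, $0\le\lambda<1$. Shocks and vacuum are allowed, and neither smallness nor symmetry is assumed. The system has an infinite-dimensional family of self-similar solutions of Barenblatt type, which differ in their distribution of entropy. In dimension $d\ge2$, every entropy solution with bounded specific entropy and a suitable bound on velocity and temperature converges to a single, spherically symmetric member of this family. For constant damping, uniform boundedness is such a bound. The pressure converges in $L^1$ and the density in the Wasserstein distance. In one dimension no bound uniform in time is needed, the density also converges in $L^1$, and the pressure converges at the optimal relative rate $(1+t)^{-\frac{1+\lambda}{\gamma+1}}$.

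## 1. Introduction

The adiabatic flow of a polytropic gas through a porous medium is governed by the full Euler equations with damping,
$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\\
(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla p=-a(t)\rho u,\\
\mathcal E_t+\operatorname{div}((\mathcal E+p)u)=-a(t)\rho|u|^2,
\end{cases}\qquad x\in\mathbf R^d. \tag{1.1}
$$
Here $\mathcal E=\frac12\rho|u|^2+\frac p{\gamma-1}$, $\gamma>1$, and $a(t)=(1+t)^{-\lambda}$ with $0\le\lambda<1$. The initial data $(\rho_0,u_0,p_0)$ are bounded and satisfy
$$
\rho_0,p_0\ge0,\qquad 0<M=\int\rho_0\,dx<\infty,\qquad \int(|x|^2\rho_0+p_0)\,dx<\infty. \tag{1.2}
$$

Most of what is known concerns the isentropic model, in which the energy equation is replaced by $p=\mathrm{const}\cdot\rho^\gamma$. Hsiao and Liu [8] justified Darcy's law for small perturbations of diffusion waves. For finite mass, Liu [14] found particular solutions that approach the Barenblatt solution of the porous medium equation. For general $L^\infty$ entropy solutions with $d=1$ and $\lambda=0$, convergence was proved by Huang, Marcati and Pan [11], and convergence in $L^1$ by Huang, Pan and Wang [12]. Geng, Huang and Wu [6] treated $0<\lambda<1$. Up to an arbitrarily small loss, their $L^1$ exponent is $\frac14\min\{\frac{1+\lambda}{\gamma+1},1-\lambda\}$, and Luo and Xiao [15] raised the factor $\frac14$ to $\frac\gamma{2(\gamma+1)}$. Smooth solutions near the Barenblatt solution were constructed by Luo and Zeng [16] and, in several dimensions, by Zeng [25].

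The isentropic model neglects both the initial variation of the entropy and its production in shocks. For (1.1), Darcy's law was studied in [9, 10, 17, 19, 21] for $d=1$ and in [24] for $d=3$. These works concern small smooth solutions away from vacuum. To our knowledge, the asymptotic behavior of large weak solutions with finite mass has not been determined in any dimension. This is the problem considered here.

**Definition 1.1.** A triple $(\rho,u,p)$, bounded on $\mathbf R^d\times(0,T)$ for each $T<\infty$, is an *entropy solution* if $\rho,p\ge0$, $p=0$ a.e. on $\{\rho=0\}$, and both (1.1) and
$$
(p^{1/\gamma})_t+\operatorname{div}(p^{1/\gamma}u)\ge0 \tag{1.3}
$$
hold in the sense of distributions, with the given initial data.

If $S=\log(p/\rho^\gamma)$ is the specific entropy, then $p^{1/\gamma}=\rho e^{S/\gamma}$ is the limiting member of Harten's family of entropies [7]. Across a shock, (1.3) says that $S$ increases. No other entropy inequality will be used.

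Set $\alpha=d(\gamma-1)$ and $k=\frac{1+\lambda}{\alpha+2}$. Let $R(t)$ solve
$$
\ddot R+a\dot R=R^{-\alpha-1},\qquad R(0)=1,\quad \dot R(0)=0. \tag{1.4}
$$
We shall see that $R\asymp(1+t)^k$. A *profile* is a pair of nonnegative functions $(N,\Pi)$ with
$$
\nabla\Pi+Ny=0,\qquad (1+|y|^2)N+\Pi\in L^1(\mathbf R^d).
$$
Each profile gives an exact solution of (1.1), which we call a *generalized Barenblatt solution*:
$$
\bar\rho=R^{-d}N(x/R),\qquad \bar u=\frac{\dot R}{R}\,x,\qquad \bar p=R^{-d\gamma}\Pi(x/R). \tag{1.5}
$$
Note that $\|\bar p\|_{L^1}=R^{-\alpha}\|\Pi\|_{L^1}$. We write $W_2$ for the quadratic Wasserstein distance. Our main results are the following.

**Theorem 1.1.** *Let $d\ge2$, $\gamma>1$ and $0\le\lambda<1$. Let $(\rho,u,p)$ be an entropy solution of (1.1), (1.2). Suppose that, for some positive constants $c_0,C_0$ and some $\beta<k-\lambda$,*
$$
c_0\rho^\gamma\le p\le C_0\rho^\gamma, \tag{1.6}
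$$
$$
|u|+(p/\rho)^{1/2}\le C_0(1+t)^\beta\quad\text{on }\{\rho>0\}. \tag{1.7}
$$
*Then there is a spherically symmetric, compactly supported profile $(N,\Pi)$ of mass $M$, with $c_0N^\gamma\le\Pi\le C_0N^\gamma$, such that*
$$
R^\alpha\|p-\bar p\|_{L^1}+R^{-1}W_2(\rho,\bar\rho)+R^\alpha\int\rho|u-\bar u|^2dx\to0\qquad(t\to\infty). \tag{1.8}
$$
*Furthermore,*
$$
\int_1^\infty\frac1{\dot R^{2}}\int\rho|u-\bar u|^2dx\,\frac{dt}t<\infty. \tag{1.9}
$$

**Theorem 1.2.** *Let $d=1$, $\gamma>1$ and $0\le\lambda<1$, and suppose that $p_0\ge c_0\rho_0^\gamma$ with $c_0>0$. For every entropy solution of (1.1), (1.2) there is a profile $(N,\Pi)$ of mass $M$ such that $\|\rho-\bar\rho\|_{L^1}\to0$ and*
$$
R^{\alpha}\|p-\bar p\|_{L^1}+R^{-1}W_2(\rho,\bar\rho)+\Big(R^\alpha\int\rho|u-\bar u|^2dx\Big)^{1/2}\le C(1+t)^{-\frac{1+\lambda}{\gamma+1}}. \tag{1.10}
$$
*The exponent cannot be improved.*

**Remark 1.1.** If $\lambda<\frac1{\alpha+1}$, in particular for constant damping, one may take $\beta=0$. Theorem 1.1 then covers all uniformly bounded entropy solutions with bounded specific entropy. In general, (1.7) says that neither particles nor sound can cross the gas cloud, of size $R$, within the friction time $1/a$.

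**Remark 1.2.** The limit is not determined by the mass. Every profile of the kind described in Theorem 1.1 occurs, because (1.5) itself satisfies the hypotheses. The velocity $\bar u$ obeys Darcy's law asymptotically, see (2.3), so (1.9) justifies that law for the solution. The limit in (1.5) is an exact Euler flow, whereas [6, 15] compare with a solution of the porous medium equation. This is why the exponent $1-\lambda$ does not appear in (1.10).

**Remark 1.3.** No general existence theory for large data is available for (1.1), and we prove none. In particular, (1.6) and (1.7) are assumptions on the solution. Large solutions without symmetry that satisfy them with $\beta=0$ are given by the affine motions $x=\mathsf A(t)y$ of the profiles (2.4), cf. [22]. Here $\ddot{\mathsf A}+a\dot{\mathsf A}=(\det\mathsf A)^{1-\gamma}\mathsf A^{-T}$, and the bounds follow from the decrease of $\frac12|\dot{\mathsf A}|^2+\frac1{\gamma-1}(\det \mathsf A)^{1-\gamma}$.

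For $d\ge2$ we claim neither a rate nor strong convergence of the density, since gas of different entropies may mix on fine scales. Under the sole assumption $p\ge c_0\rho^\gamma$, Lemma 3.1 still gives the exact expansion rate and asymptotic spherical symmetry.

We explain the main difficulty and how it is overcome. In similarity variables, (1.1) describes a gas with strong friction in the potential $\frac12|y|^2$, and the profiles are its hydrostatic states. There is a decreasing energy, whose dissipation $D$ is the square of a velocity norm. However, the hydrostatic states form a continuum, along which the solution can move by convection: gas of high entropy rises and gas of low entropy sinks. The bound $\int^\infty D<\infty$ does not exclude an endless drift with speed $\sqrt D$. For the analogous incompressible porous media equation, convergence results such as [1, 5] concern small perturbations of a stable stratification.

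We introduce functionals $G$ that record how much mass lies within the sphere enclosing a given amount of $p^{1/\gamma}$. They separate the hydrostatic states, and spherically symmetric isentropic motions leave them unchanged. Their derivative is a convective flux, which at first sight is of order $\sqrt D$. The local energy equation shows that it is in fact of order $D$, up to the entropy production and an integrable error. This requires a quadratic estimate of the pressure fluctuation, which we obtain by viewing the momentum and energy equations together as an equation for the space-time gradient of the pressure.

Several ingredients come from earlier work. Similarity variables with a confining potential are standard for the porous medium equation [3], and the relative energy goes back to [4]. Pressure estimates by singular integrals are familiar from [13]. The balance between buoyancy flux and dissipation is a classical principle for stratified mixing [20]. Lemma 2.2 uses McCann's convexity argument [18]. The cross term in Section 4 is a Lagrangian version of the one used by Carrillo, Choi and Tse [2].

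Section 2 describes the generalized Barenblatt solutions. Theorem 1.1 is proved in Section 3, and Theorem 1.2 in Section 4.

**Notations.** We write $f\lesssim g$ for $f\le Cg$ with $C$ independent of time, and $f\asymp g$ if also $g\lesssim f$. Statements about individual times hold outside a null set. The area of the sphere of radius $r$ is $A(r)=\omega r^{d-1}$. For $q,Q\ge0$ put
$$B(q|Q)=\frac{q^\gamma-Q^\gamma-\gamma Q^{\gamma-1}(q-Q)}{\gamma-1}.$$
By homogeneity, for each $\mu>0$,
$$
|q^\mu-Q^\mu|\asymp(q+Q)^{\mu-1}|q-Q|,\qquad B(q|Q)\asymp(q+Q)^{\gamma-2}(q-Q)^2. \tag{1.11}
$$

## 2. Generalized Barenblatt Solutions

Set $\tau=\log R$ and $\varepsilon^2=\dot R^2R^\alpha$. Applied to a function of time, a prime denotes $d/d\tau$.

**Lemma 2.1.** *The solution of (1.4) is global, and $\dot R>0$ for $t>0$. For $t\ge1$,*
$$
R\asymp t^k,\qquad \dot R\asymp t^{k-1},\qquad |\ddot R|\lesssim t^{k-2}, \tag{2.1}
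$$
$$
\varepsilon^2\asymp t^{\lambda-1}\asymp e^{-(1-\lambda)\tau/k},\qquad |(\varepsilon^2)'|\lesssim\varepsilon^2. \tag{2.2}
$$

*Proof.* We have $\dot R(t)=\int_0^te^{-\int_s^ta}R(s)^{-\alpha-1}ds$, which gives the first assertion. By l'Hôpital's rule, for any real $\mu$,
$$\int_0^te^{-\int_s^ta}(1+s)^\mu ds\asymp t^{\mu+\lambda}\qquad(t\ge1).$$
Since $R$ increases, $\dot R\gtrsim t^\lambda R^{-\alpha-1}$, and so $R\gtrsim t^k$. Inserting this in the formula for $\dot R$ gives $\dot R\lesssim t^{\lambda-k(\alpha+1)}=t^{k-1}$. The first two relations in (2.1) follow.

Differentiating (1.4) gives $(\frac d{dt}+a)\ddot R=O(t^{k-2-\lambda})$, hence $\ddot R=O(t^{k-2})$. Finally, (2.2) follows from (2.1) and $(\varepsilon^2)'=2\ddot RR^{\alpha+1}+\alpha\varepsilon^2$. $\square$

In (1.5), both $\bar\rho$ and $\bar p^{1/\gamma}$ are carried as densities by the smooth flow $x=R(t)y$. The momentum equation reduces to (1.4) and $\nabla\Pi+Ny=0$, and the energy equation follows. By Lemma 2.1,
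$$
a\bar\rho\bar u=-a\dot RR^{\alpha+1}\nabla\bar p=-(1+O(t^{\lambda-1}))\nabla\bar p. \tag{2.3}
$$
For any measurable $\kappa(r)$ between two positive constants and any $c>0$, a profile is given by
$$
\Pi=\Big(c-\frac{\gamma-1}\gamma\int_0^{|y|}\frac{r\,dr}{\kappa(r)}\Big)_+^{\frac\gamma{\gamma-1}},\qquad N=\frac{\Pi^{1/\gamma}}{\kappa}. \tag{2.4}
$$
Constant $\kappa$ gives the Barenblatt profile. The next lemma provides the quantities that identify a profile.

**Lemma 2.2.** *Let $d\ge2$, and let $(N,\Pi)$ be a nonzero, spherically symmetric profile with $c_0N^\gamma\le\Pi\le C_0N^\gamma$. Then $\Pi$ is Lipschitz and is positive exactly on a ball, and $\int N|y|^2=d\int\Pi$.*

*Put $Q=\Pi^{1/\gamma}$, $\mathfrak q=\int Q$ and $m(r)=\int_{|y|<r}Q$. Two such profiles coincide if they have the same $\mathfrak q$ and the same values of*
$$\int\Phi(m(|y|))N\,dy\qquad\text{for all }\Phi\in C_c^\infty(0,\mathfrak q).$$

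*Proof.* The function $\Pi$ is nonincreasing in $r$, and $-\partial_r\Pi^{1-1/\gamma}\asymp r$ where $\Pi>0$. This gives the first assertion, and the identity follows by parts.

The function $m$ is a $C^1$ diffeomorphism from an interval $(0,r_*)$ onto $(0,\mathfrak q)$. Denote its inverse by $r(m)$. The integrals in the statement equal $\int_0^{\mathfrak q}\Phi(m)(N/Q)(r(m))\,dm$. Thus for the two profiles $N/Q$ is the same function of $m$. The map
$$\Theta(y)=r_2(m_1(|y|))\,y/|y|$$
therefore pushes $Q_1$ forward to $Q_2$, and $N_1$ to $N_2$.

The gradient of $\Theta$ is symmetric and positive, with determinant $J=Q_1/Q_2(\Theta)$. By convexity and the inequality of the arithmetic and geometric means,
$$
J^{1-\gamma}\ge1-\alpha(J^{1/d}-1)\ge1-(\gamma-1)\operatorname{div}(\Theta-y).
$$
Since $\int\Pi_2=\int\Pi_1J^{1-\gamma}$, we obtain
$$
\frac1{\gamma-1}\int(\Pi_2-\Pi_1)\ge-\int\Pi_1\operatorname{div}(\Theta-y)=-\int N_1\,y\cdot(\Theta-y).
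$$
There is no boundary term, because $\Theta$ is bounded and $\Pi_1$ vanishes on the boundary of its support. Adding $\frac12\int(N_2-N_1)|y|^2=\frac12\int N_1(|\Theta|^2-|y|^2)$ gives
$$
\int\Big(\frac{\Pi_2-\Pi_1}{\gamma-1}+\frac{(N_2-N_1)|y|^2}2\Big)\ge\frac12\int N_1|\Theta-y|^2.
$$
Exchanging the profiles shows that the left side is also nonpositive. Hence $\Theta(y)=y$. $\square$

## 3. Convergence Estimates in Several Dimensions

### 3.1. Basic energy estimates

In this subsection $d\ge1$. For $t>0$ introduce
$$
y=\frac xR,\quad n=R^d\rho,\quad P=R^{d\gamma}p,\quad q=P^{1/\gamma},\quad v=\frac u{\dot R},\quad w=v-y.
$$
By (1.4), the system (1.1), (1.3) becomes, in the variables $(y,\tau)$,
$$
n_\tau+\operatorname{div}(nw)=0,\qquad q_\tau+\operatorname{div}(qw)=\nu, \tag{3.1}
$$
$$
\varepsilon^2[(nv)_\tau+\operatorname{div}(nv\otimes w)]+\nabla P+nv=0, \tag{3.2}
$$
$$
\tilde h_\tau+\operatorname{div}(\tilde hw+Pv)=dP-\big(1-\tfrac12(\varepsilon^2)'\big)n|v|^2. \tag{3.3}
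$$
Here $\nu$ is a nonnegative Radon measure and $\tilde h=\frac12\varepsilon^2n|v|^2+\frac P{\gamma-1}$.

Put $h=\frac12\varepsilon^2n|w|^2+\frac P{\gamma-1}$ and $b=1+\varepsilon^2-\frac12(\varepsilon^2)'$. Since $(ny)_\tau+\operatorname{div}(ny\otimes w)=nw$, equation (3.2) is equivalent to
$$
\varepsilon^2[(nw)_\tau+\operatorname{div}(nw\otimes w)]+\nabla P+ny+(1+\varepsilon^2)nw=0. \tag{3.4}
$$
Subtracting $y\cdot(3.2)$ from (3.3) and adding $\frac12\varepsilon^2|y|^2$ times the continuity equation gives
$$
h_\tau+\operatorname{div}((h+P)w)+nw\cdot y+bn|w|^2=0. \tag{3.5}
$$
All these operations are linear with smooth coefficients, so they are valid for weak solutions.

From now on $\tau\ge\tau_0$, where $\tau_0$ is so large that $\varepsilon\le\frac14$ and $b\ge\frac12$. Define
$$
H=\int\big(h+\tfrac12n|y|^2\big)dy,\qquad D=\int n|w|^2dy,\qquad \mathcal D_s=\int_{s-3}^{s+3}D\,d\tau .
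$$
Fix $\theta\in C_c^\infty(-1,1)$ with $\theta\ge0$ and $\int\theta=1$, and write $\theta_s(\tau)=\theta(\tau-s)$.

**Lemma 3.1.** *Every entropy solution satisfies $\int n\,dy=M$, $H'=-bD$, and*
$$
\varepsilon^2\Big[\Big(\int nw\cdot y\Big)'-D\Big]+(1+\varepsilon^2)\int nw\cdot y+\int n|y|^2-d\int P=0. \tag{3.6}
$$
*In particular, $H$ decreases to a limit $H_\infty$ and $\int_{\tau_0}^\infty D\,d\tau<\infty$. If $d\ge2$ and $p\ge c_0\rho^\gamma$, then*
$$
\lim_{\tau\to\infty}\int n|y|^2dy=d\lim_{s\to\infty}\iint\theta_sP\,dy\,d\tau=\frac{2\alpha}{\alpha+2}H_\infty>0, \tag{3.7}
$$
*and every weak $L^1$ limit point of $n(\tau)$ as $\tau\to\infty$ is spherically symmetric.*

*Proof.* On a finite time interval, the fluxes of mass and energy in (1.1) are bounded by constant multiples of $\rho$ and $\mathcal E$. Integration over cones shows that mass and energy stay finite. Testing the continuity equation with $\min(|x|^2,L^2)$ shows the same for the second moment. Spatial cutoffs can therefore be removed. Testing the continuity equation with $1$ and $\frac12|y|^2$, (3.5) with $1$, and (3.4) with $y$ gives the three identities.

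Let $I=\int n|y|^2$. Then $|I'|=2|\int nw\cdot y|\lesssim D^{1/2}$. As $\mathcal D_s\to0$, multiplying (3.6) by $\theta_s$ and integrating gives $\int\theta_s(I-d\int P)\,d\tau\to0$. Consequently
$$\int\theta_sH\,d\tau=\Big(\frac12+\frac1\alpha\Big)I(s)+o(1).$$
This proves the equalities in (3.7). The limit is positive because $n$ has mass $M$ and is bounded in $L^\gamma$.

The family $n(\tau)$ is weakly precompact in $L^1$. Suppose that $n(s_j)\rightharpoonup N$ with $s_j\to\infty$. The continuity equation and $\mathcal D_{s_j}\to0$ imply
$$
n(\cdot,s_j+\cdot)\rightharpoonup N\quad\text{weakly in }L^1(\mathbf R^d\times(-1,1)). \tag{3.8}
$$
Test (3.4) with $\theta_{s_j}\xi(y)$, where $\xi$ is smooth, compactly supported and divergence free. In the limit, $\int Ny\cdot\xi=0$. Hence $Ny$ is curl free, that is, $(y_i\partial_l-y_l\partial_i)N=0$ for all $i,l$. $\square$

### 3.2. Estimates for the pressure

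For the rest of Section 3 we assume the hypotheses of Theorem 1.1. By (1.6), $n\asymp q$. Thus $\int q\,dy$ is bounded, and by (3.1) it increases to a limit $\mathfrak q\in(0,\infty)$. The entropy production is therefore finite:
$$
\int^\infty\nu_s\,ds<\infty,\qquad \nu_s:=\nu(\mathbf R^d\times(s-1,s+1)). \tag{3.9}
$$
By (1.7) and Lemma 2.1,
$$\varepsilon^2|v|\lesssim t^{\beta+\lambda-k},\qquad \varepsilon^2P/n\lesssim t^{2(\beta+\lambda-k)}.$$
So there is $\delta>0$ such that, with $\eta=e^{-\delta s}$ and for $|\tau-s|<3$,
$$
\varepsilon^2|v|\lesssim\eta\ \text{ on }\{n>0\},\qquad \varepsilon^2P\lesssim\eta^2n,\qquad \varepsilon\lesssim\eta. \tag{3.10}
$$
Below, $s$ is large and all constants are independent of $s$.

Let $\zeta(\tau)\in[0,1]$ be a translate of a fixed smooth cutoff, equal to $1$ on $(s-2,s+2)$ and supported in $(s-3,s+3)$. Let $K=K_0^2$, where $K_0$ is smooth and supported in the unit ball of $\mathbf R^{d+1}$, and $\int K=1$. We denote by $f^\sharp$ the convolution of $f$ with
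$$\eta^{-d}\varepsilon(s)^{-2}K\big(y/\eta,\ \tau/\varepsilon(s)^2\big).$$
Finally, put $\ell=2-\frac1\gamma$. Then $1<\ell<2$ and $\ell\le\gamma$.

**Lemma 3.2.** *We have*
$$\|P\|_{L^\ell(\mathbf R^d\times(s-2,s+2))}\lesssim1,\qquad \|P-P^\sharp\|_{L^\ell(\mathbf R^d\times(s-1,s+1))}\lesssim\eta .$$

*Proof.* Put $T=\varepsilon(s)^2/\eta$ and $\sigma=\tau/T$. Equations (3.2) and (3.3) read
$$
\nabla P=-\partial_\sigma\big(T^{-1}\varepsilon^2nv\big)-\operatorname{div}(\varepsilon^2nv\otimes w)-(1-(\varepsilon^2)')nv,
$$
$$
\frac{\partial_\sigma P}{\gamma-1}=-\partial_\sigma\big(\tfrac12\varepsilon^2n|v|^2\big)-\operatorname{div}\big(T\tilde hw+TPv\big)+dTP-T\big(1-\tfrac12(\varepsilon^2)'\big)n|v|^2 .
$$
Let $f=n(|v|+|y|)$. By (3.10), each of the four expressions under $\partial_\sigma$ or $\operatorname{div}$ on the right is $O(\eta f)$. The remaining terms are $O(f+n)$. Multiplication by $\zeta$ produces additional multiples of $T\zeta'P$, $\zeta'\varepsilon^2nv$ and $T\zeta'\varepsilon^2n|v|^2$, all of which are $O(n)$. Therefore
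$$
\nabla_{y,\sigma}(\zeta P)=g+\operatorname{div}_{y,\sigma}F,\qquad |g|\lesssim\zeta f+n\mathbf 1_{|\tau-s|<3},\qquad |F|\lesssim\eta\zeta f. \tag{3.11}
$$

We take $L^\ell$ norms with respect to $dy\,d\tau$, a constant multiple of $dy\,d\sigma$. The norm $\|\zeta P\|_\ell$ is finite by Definition 1.1, and $n(\tau)$ is bounded in $L^1\cap L^\gamma$. Since $\ell/(2-\ell)=\gamma\ell$ and $n^\gamma\lesssim P$, Hölder's inequality and Lemma 3.1 give
$$
\|\zeta f\|_\ell\le\Big(\int_{s-3}^{s+3}\!\!\int n(|v|+|y|)^2\Big)^{\frac12}\Big(\iint\zeta^{2\gamma\ell}n^{\gamma\ell}\Big)^{\frac1{2\gamma\ell}}\lesssim\|\zeta P\|_\ell^{\frac1{2\gamma}} .
$$

The operators $\partial_i\partial_j\Delta^{-1}$ are bounded on $L^\ell(\mathbf R^{d+1})$ [23]. Hence (3.11) gives $\zeta P=P_1+P_2$, where $P_2=\Delta^{-1}\operatorname{div}\operatorname{div}F$, $\|P_2\|_\ell\lesssim\|F\|_\ell$ and $\|\nabla_{y,\sigma}P_1\|_\ell\lesssim\|g\|_\ell$. For every translation $z$ in the variables $(y,\sigma)$, it follows that
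$$
\|(\zeta P)(\cdot+z)-\zeta P\|_\ell\lesssim(|z|+\eta)\big(1+\|\zeta P\|_\ell^{\frac1{2\gamma}}\big). \tag{3.12}
$$
The average of $\zeta P$ over spatial translations of length at most $1$ is bounded in $L^\ell$, because $P(\tau)$ is bounded in $L^1$. So (3.12) yields $\|\zeta P\|_\ell\lesssim1+\|\zeta P\|_\ell^{1/(2\gamma)}$, which proves the first estimate. The convolution $\sharp$ involves only translations with $|z|\le\eta$, so (3.12) also proves the second. $\square$

We next compare $P$ with a hydrostatic pressure. Let $f^\circ(r,\tau)$ be the mean of $f$ over the sphere $|y|=r$, and define
$$
\hat f(r,s)=\int\theta_s(\tau)f^\circ(r,\tau)\,d\tau,\qquad \Pi_s(r)=\int_r^\infty\hat n(r',s)\,r'dr',\qquad Q_s=\Pi_s^{1/\gamma}.
$$
Functions of $r$ are also regarded as functions of $y$. Thus $\nabla\Pi_s=-\hat ny$. We write $w_r=w\cdot y/|y|$.

**Lemma 3.3.** *Fix $0<r_1<L$ and $c_1>0$. Let $r_1<r_2\le L$ and $\Omega=\{r_1<|y|<r_2\}\times(s-1,s+1)$. Then, with constants depending on $r_1,L,c_1$,*
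$$
\int_{s-2}^{s+2}n^\circ(r,\tau)\,d\tau+\hat q(r,s)+\Pi_s(r)\lesssim1\quad\text{for a.e. }r\ge r_1, \tag{3.13}
$$
$$
\iint_\Omega|P-\Pi_s|\lesssim(\mathcal D_s+\eta)^{1/2}. \tag{3.14}
$$
*If $\Pi_s(r_2)\ge c_1$, then also*
$$
\iint_\Omega|P^{\ell/2}-\Pi_s^{\ell/2}|^2\lesssim\mathcal D_s+\eta. \tag{3.15}
$$

*Proof.* **Step 1: proof of (3.13).** Test (3.4) with $\zeta\xi$, where $\xi=\varphi(|y|)y/|y|^d$. Here $\varphi$ is smooth, increases from $0$ to $1$, and vanishes for $r\le r_1$. We have $\operatorname{div}\xi=\varphi'|y|^{1-d}$, and $\nabla\xi$ is the sum of a nonnegative matrix and a matrix bounded by $Cr_1^{-d}$. Lemma 3.1 gives
$$\int\varphi'(r)\int\zeta P^\circ d\tau\,dr\lesssim1$$
uniformly in $\varphi$. Hence $\int\zeta P^\circ d\tau\lesssim1$ for a.e. $r\ge r_1$. Since $n\asymp q\le1+P$, the first two terms in (3.13) are bounded.

For a density $f$ put
$$
\Pi[f](r)=\int_r^\infty f^\circ r'dr'=\int fg_r\,dy,\qquad g_r=\omega^{-1}|y|^{2-d}\mathbf 1_{|y|>r}.
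$$
Then $\Pi_s=\int\theta_s\Pi[n(\tau)]\,d\tau$. As $g_r\lesssim1$ for $r\ge r_1$, this proves (3.13).

**Step 2: an approximate hydrostatic balance.** Let $\mathfrak d$ be the convolution of $n|w|^2$ with the kernel $K_0^2+|\nabla K_0|^2$, scaled in the same way as $K$. Then $\int_{s-1}^{s+1}\int\mathfrak d\lesssim\mathcal D_s$. Write (3.4) as
$$
\nabla P+ny=-(\varepsilon^2nw)_\tau-\operatorname{div}(\varepsilon^2nw\otimes w)-(1+\varepsilon^2-(\varepsilon^2)')nw
$$
and apply $\sharp$, placing the derivatives on the kernel. A time derivative costs $\varepsilon(s)^{-2}$ and a space derivative costs $\eta^{-1}$. By (3.10), $\varepsilon^2|w|\lesssim\eta(1+|y|)$. Also $|\nabla K|\le2|K_0||\nabla K_0|$ and $|(ny)^\sharp-n^\sharp y|\le\eta n^\sharp$. The Cauchy–Schwarz inequality therefore gives, for $|\tau-s|<1$,
$$
X:=|\nabla P^\sharp+n^\sharp y|\lesssim(1+|y|)(n^\sharp\mathfrak d)^{1/2}+\eta n^\sharp. \tag{3.16}
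$$
By the bound on the second moment,
$$
\int_{s-1}^{s+1}\Big(\int X\,dy\Big)^2d\tau\lesssim\mathcal D_s+\eta^2. \tag{3.17}
$$

**Step 3: the spherical mean.** Integrate the radial component of $\nabla P^\sharp+n^\sharp y$ from $r$ to infinity. Since $P^\sharp(\tau)\in L^1$, we obtain
$$
\big|(P^\sharp)^\circ(r,\tau)-\Pi[n^\sharp(\tau)](r)\big|\lesssim\int X\,dy\qquad(r\ge r_1). \tag{3.18}
$$
We compare $\Pi[n^\sharp(\tau)]$ with $\Pi_s$ in $L^2(r_1,L)$, treating translations in space and time separately.

For $|z|\le\eta$ we have $\int_{r_1}^L|g_r(y+z)-g_r(y)|\,dr\lesssim\eta$, uniformly in $y$. Thus a translation of $n$ by $z$ changes $\Pi[n]$ by $O(\eta)$ in $L^1(r_1,L)$ and by $O(1)$ in $L^\infty(r_1,L)$. The squared $L^2$ norm of the change is $O(\eta)$.

For $\tau_1,\tau_2\in(s-2,s+2)$, the continuity equation gives, for a.e. $r$,
$$
\Pi[n(\tau_2)](r)-\Pi[n(\tau_1)](r)=\int_{\tau_1}^{\tau_2}\Big(r(nw_r)^\circ+\frac1\omega\int_{|y|>r}nw\cdot\nabla|y|^{2-d}dy\Big)d\tau .
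$$
The second term contributes $O(\mathcal D_s^{1/2})$. By (3.13), the square of the first contribution is at most $C\int_{s-2}^{s+2}(n|w|^2)^\circ d\tau$. So the squared $L^2(r_1,L)$ norm of this difference is $O(\mathcal D_s)$.

Averaging these two bounds and using (3.17) and (3.18), we find
$$
\iint_\Omega|(P^\sharp)^\circ-\Pi_s|^2\lesssim\mathcal D_s+\eta. \tag{3.19}
$$

**Step 4: the angular fluctuation.** The component of $\nabla P^\sharp$ tangent to the spheres is bounded by $X$. Since $d\ge2$, the $L^1$ Poincaré inequality on spheres gives $\iint_\Omega|P^\sharp-(P^\sharp)^\circ|\lesssim\iint X$. Together with (3.17), (3.19) and Lemma 3.2, this proves (3.14).

Now let $U=(P^\sharp)^{\ell/2}$. Jensen's inequality gives $n^\sharp\lesssim(P^\sharp)^{1/\gamma}$, and $\frac\ell2-1=-\frac1{2\gamma}$. By (3.16), the tangential gradient of $U$ on $\Omega$ is at most $C\mathfrak d^{1/2}+C\eta(n^\sharp)^{1/2}$. At zeros of $P^\sharp$ this is justified by adding a positive constant to $P^\sharp$ and letting it tend to zero. The $L^2$ Poincaré inequality on spheres yields
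$$
\iint_\Omega|U-U^\circ|^2\lesssim\mathcal D_s+\eta^2 .
$$
On each sphere, with normalized measure, $1<2/\ell<2$ implies
$$
U^\circ\le\|U\|_{L^{2/\ell}}=((P^\sharp)^\circ)^{\ell/2}\le U^\circ+\|U-U^\circ\|_{L^2}.
$$
Since $\Pi_s\ge c_1$ on $\Omega$, we also have
$$|((P^\sharp)^\circ)^{\ell/2}-\Pi_s^{\ell/2}|\lesssim|(P^\sharp)^\circ-\Pi_s|.$$
Finally, $|P^{\ell/2}-U|^2\le|P-P^\sharp|^\ell$. These estimates, (3.19) and Lemma 3.2 prove (3.15). $\square$

### 3.3. Convergence of the stratification

For $\Phi\in C_c^\infty(0,\mathfrak q)$ define
$$
m(r,s)=\int_{|y|<r}\hat q\,dy,\qquad G(s)=\int\Phi(m(|y|,s))\,\hat n\,dy .
$$
The next lemma is the central estimate.

**Lemma 3.4.** *For all large $s$,*
$$
\Big|\frac{dG}{ds}\Big|\lesssim\mathcal D_s+\nu_s+e^{-\delta s}. \tag{3.20}
$$
*Consequently $G(s)$ has a limit as $s\to\infty$.*

*Proof.* **Step 1: localization.** Let $\operatorname{supp}\Phi\subset[2c,\mathfrak q-2c]$. The $L^\gamma$ bound on $\hat q$ gives $r_1>0$ with $m(r_1,s)<2c$ for all $s$. For large $s$ we have $\int\hat q\,dy\ge\mathfrak q-c$. Let $r_2=r_2(s)$ be the largest radius with $m(r_2,s)=\mathfrak q-2c$. Then
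$$\int_{|y|>r_2}\hat n\gtrsim\int_{|y|>r_2}\hat q\ge c.$$
By the bound on the second moment, there is a fixed $L$ such that half of this mass lies in $r_2<|y|<L$. Hence $r_2\le L$ and $\Pi_s(r_2)\ge c_1$ for a fixed $c_1>0$.

Thus Lemma 3.3 applies, and $Q_s\asymp1$ on $[r_1,r_2]$. By (3.13), $m$ and $Q_s$ are Lipschitz there, uniformly in $s$. The function
$$
\psi(r)=\Phi'(m(r,s))\,A(r)\,Q_s(r)/r
$$
is therefore supported in $[r_1,r_2]$, and it is bounded and Lipschitz uniformly in $s$.

By (1.11), the following three quantities are bounded on $\Omega$ by $C(q+Q_s)^{2\gamma-3}(q-Q_s)^2$:
$$B(q|Q_s),\qquad q(q^{\gamma-1}-Q_s^{\gamma-1})^2,\qquad |P^{\ell/2}-\Pi_s^{\ell/2}|^2.$$
The last one is comparable to this bound, since $\gamma\ell/2=\gamma-\frac12$. So (3.15) gives
$$
\iint_\Omega\Big(B(q|Q_s)+q(q^{\gamma-1}-Q_s^{\gamma-1})^2\Big)\lesssim\mathcal D_s+\eta. \tag{3.21}
$$

**Step 2: the derivative of $G$.** Let $\mathcal M(r,s)=\int_{|y|<r}\hat n\,dy$. By (3.1), for a.e. $r$,
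$$
\partial_s\mathcal M=-A\,\widehat{nw_r},\qquad \partial_sm=-A\,\widehat{qw_r}+O(\nu_s).
$$
The function $G=\int\Phi(m)\partial_r\mathcal M\,dr$ is continuously differentiable, because of the averaging in time. An integration by parts in $r$ gives
$$
\frac{dG}{ds}=\int\Phi'(m)(\partial_sm\,\partial_r\mathcal M-\partial_rm\,\partial_s\mathcal M)\,dr=\int\Phi'(m)A^2\big(\hat q\,\widehat{nw_r}-\hat n\,\widehat{qw_r}\big)dr+O(\nu_s).
$$
We replace $\hat q$ by $Q_s$ in the last integral. On $[r_1,r_2]$, (3.13), (1.11) and Jensen's inequality give
$$
(\hat q-Q_s)^2\lesssim B(\hat q|Q_s)\le\widehat{B(q|Q_s)},\qquad (\widehat{nw_r})^2\le\hat n\,\widehat{n|w|^2}\lesssim\widehat{n|w|^2}.
$$
By (3.21), the error of this replacement is $O(\mathcal D_s+\eta)$. Therefore
$$
\frac{dG}{ds}=\iint\theta_s\psi\Big(n-\frac{\hat n}{Q_s}q\Big)w\cdot y\,dy\,d\tau+O(\mathcal D_s+\nu_s+\eta). \tag{3.22}
$$

**Step 3: the convective flux.** Keep $s$ fixed and put $\Lambda=\frac\gamma{\gamma-1}Q_s^{\gamma-1}$. This function does not depend on $\tau$. It is Lipschitz on the annulus, and $\nabla\Lambda=-\hat ny/Q_s$. Subtracting $\Lambda$ times the equation for $q$ from (3.5) gives
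$$
e_\tau+\operatorname{div}j+bn|w|^2+\Lambda\nu=-\Big(n-\frac{\hat n}{Q_s}q\Big)w\cdot y, \tag{3.23}
$$
where
$$
e=\tfrac12\varepsilon^2n|w|^2+B(q|Q_s),\qquad j=\Big(\tfrac12\varepsilon^2n|w|^2+\tfrac\gamma{\gamma-1}q(q^{\gamma-1}-Q_s^{\gamma-1})\Big)w.
$$
Lipschitz multipliers and test functions are admissible here, since the fields are locally bounded and $\nu$ is a measure.

On $\Omega$ we have $\varepsilon^2|w|\lesssim1$ and $q\lesssim n$. Hence
$$
|j|\lesssim n|w|^2+q(q^{\gamma-1}-Q_s^{\gamma-1})^2 .
$$
Test (3.23) with $\theta_s\psi$. By (3.21), the integral in (3.22) is bounded by
$$
C\iint_\Omega\big(e+|j|+n|w|^2\big)+C\nu_s\lesssim\mathcal D_s+\nu_s+\eta .
$$
This proves (3.20). Its right side is integrable by Lemma 3.1 and (3.9). $\square$

**Proof of Theorem 1.1.** Estimate (1.9) is the bound $\int^\infty D\,d\tau<\infty$ in the original variables.

Let $s_j\to\infty$, and pass to a subsequence with $n(s_j)\rightharpoonup N$. By Lemma 3.1, $N$ is spherically symmetric with mass $M$. Put $\Pi=\Pi[N]$. By (3.8), $\Pi_{s_j}\to\Pi$ pointwise and boundedly on each annulus. Then (3.14) shows that $P(\cdot,s_j+\cdot)\to\Pi$ in $L^1$ on the product of each annulus with $(-1,1)$.

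Lemma 3.2 excludes concentration of $P$ at the origin. It also excludes escape to infinity, since $P=q^{1/2}P^{\ell/2}$ gives
$$
\int_{s-1}^{s+1}\!\!\int_{|y|>L}P\lesssim\Big(\int_{s-1}^{s+1}\!\!\int_{|y|>L}n\Big)^{1/2}\lesssim\frac1L .
$$
Therefore, with $Q=\Pi^{1/\gamma}$,
$$
P(\cdot,s_j+\cdot)\to\Pi,\qquad q(\cdot,s_j+\cdot)\to Q\qquad\text{in }L^1(\mathbf R^d\times(-1,1)). \tag{3.24}
$$
For the second limit we used $|q-Q|^\gamma\le|P-\Pi|$ and the tightness of $q$.

The linear inequalities $c_0^{1/\gamma}n\le q\le C_0^{1/\gamma}n$ pass to the limit. So $(N,\Pi)$ is a profile as in Lemma 2.2, with $\int Q=\mathfrak q$. By (3.24), $m(r,s_j)\to\int_{|y|<r}Q$ uniformly in $r$. Together with (3.8) and Lemma 3.4, this gives
$$
\int\Phi\Big(\int_{|y'|<|y|}Q\,dy'\Big)N(y)\,dy=\lim_{s\to\infty}G(s)\qquad\text{for every }\Phi\in C_c^\infty(0,\mathfrak q).
$$
By Lemma 2.2, $(N,\Pi)$ does not depend on the sequence. Hence $n(\tau)\rightharpoonup N$ as $\tau\to\infty$, and (3.24) holds for every sequence $s_j\to\infty$.

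It remains to obtain strong convergence at individual times. By (3.7), (3.24) and Lemma 2.2,
$$
\lim_{\tau\to\infty}\int n|y|^2=d\int\Pi=\int N|y|^2,\qquad H_\infty=\int\Big(\frac\Pi{\gamma-1}+\frac12N|y|^2\Big).
$$
The first relation and weak convergence give $W_2(n,N)\to0$. The second then gives
$$
\frac12\varepsilon^2D+\frac1{\gamma-1}\int q^\gamma\to\frac1{\gamma-1}\int Q^\gamma. \tag{3.25}
$$
For a fixed test function $\varphi$, the oscillation of $\int q\varphi\,dy$ on $(s-1,s+1)$ is $O(\mathcal D_s^{1/2}+\nu_s)$, by (3.1). With (3.24), this shows that $q(\tau)\rightharpoonup Q$ in $L^\gamma$. By lower semicontinuity, (3.25) forces $\varepsilon^2D\to0$ and $\|q\|_{L^\gamma}\to\|Q\|_{L^\gamma}$. Thus $q\to Q$ in $L^\gamma$, and $P\to\Pi$ in $L^1$. In the original variables this is (1.8). $\square$

## 4. Decay Rate in One Dimension

Let $d=1$ and assume only the hypotheses of Theorem 1.2. There is no convection in this case, and the entropy of each particle increases. The difficulty is that the limiting entropy is not known in advance.

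### 4.1. The limiting profile

Let $\mathcal M(y,\tau)=\int_{-\infty}^yn$, and let $Y(z,\tau)$, $0<z<M$, be its nondecreasing inverse. Define
$$
W=w(Y),\qquad V=1/n(Y),\qquad \kappa=(q/n)(Y),\qquad \mathcal P=P(Y)=(\kappa/V)^\gamma .
$$
Then $V\,dz$ is the absolutely continuous part of the measure $dY$, and the singular part corresponds to vacuum. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(0,M)$. With $\mathcal U(V,\kappa)=\frac1{\gamma-1}\kappa^\gamma V^{1-\gamma}$,
$$
H=\tfrac12\varepsilon^2\|W\|^2+\mathcal H(Y,\kappa),\qquad \mathcal H(Y,\kappa)=\tfrac12\|Y\|^2+\int_0^M\mathcal U(V,\kappa)\,dz .
$$

For $\varphi\in C^1[0,M]$, the function $\varphi(\mathcal M)$ is locally Lipschitz and $(\partial_\tau+w\partial_y)\varphi(\mathcal M)=0$ a.e. We use it as a test function in three ways.

First, test (1.3) with $\varphi(\mathcal M)$, where $\varphi\ge0$ has compact support in $(0,M)$. This can be done in the original variables, starting from $t=0$. It shows that $\int\kappa\varphi\,dz$ is nondecreasing. Thus
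$$
c_0^{1/\gamma}\le\kappa(z,\tau)\uparrow\kappa_\infty(z)\qquad\text{for a.e. }z. \tag{4.1}
$$
Second, testing the continuity equation with $y\varphi(\mathcal M)$ gives $Y_\tau=W$. Third, testing (3.4) with $\varphi(\mathcal M)$ gives
$$
\varepsilon^2\langle W,\varphi\rangle'+\langle(1+\varepsilon^2)W+Y,\varphi\rangle=\int_0^M\mathcal P\,\partial_z\varphi\,dz. \tag{4.2}
$$
By approximation, (4.2) holds for all Lipschitz $\varphi$.

**Lemma 4.1.** *The functional $\mathcal H(\cdot,\kappa_\infty)$ attains its minimum $H_*$ over nondecreasing functions in $L^2(0,M)$, and $H_*\le H(\tau)$ for all $\tau$. A minimizer $Y_\infty$ is locally absolutely continuous, $V_\infty=\partial_zY_\infty>0$ a.e., and*
$$
\pi(z):=-\int_0^zY_\infty=\int_z^MY_\infty=(\kappa_\infty/V_\infty)^\gamma. \tag{4.3}
$$

*Proof.* Convex duality gives
$$
\int\mathcal U(V,\kappa)\,dz=\sup_{0\le f\in C_c(0,M)}\Big(\frac\gamma{\gamma-1}\int\kappa f^{1-1/\gamma}dz-\int f\,dY\Big).
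$$
So each $\mathcal H(\cdot,\kappa(\tau))$ is weakly lower semicontinuous on nondecreasing functions in $L^2$. By monotone convergence their supremum is $\mathcal H(\cdot,\kappa_\infty)$, which therefore has the same property. If $Y^*$ is a weak limit point of $Y(\tau)$, then (4.1) gives $\mathcal H(Y^*,\kappa(\tau'))\le H_\infty$ for every $\tau'$. Hence $\mathcal H(Y^*,\kappa_\infty)\le H_\infty$. The direct method now gives a minimizer, with $H_*\le H_\infty$. Finiteness of $H_*$ implies $V_\infty>0$ and $\kappa_\infty<\infty$ a.e.

Adding constants to $Y_\infty$ shows that $\int Y_\infty=0$. Thus $\pi$ is concave, vanishes at the endpoints and is positive in between. By Fubini's theorem, for nondecreasing $Y\in L^2$,
$$
\langle Y_\infty,Y\rangle=\int\pi\,dY. \tag{4.4}
$$
Replace $dY_\infty$ by $(1+\epsilon g)\,dY_\infty$, where $g$ is a bounded Borel function of compact support. Differentiating at $\epsilon=0$ gives
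$$\pi\,dY_\infty=(\kappa_\infty/V_\infty)^\gamma V_\infty\,dz.$$
So $dY_\infty$ has no singular part, and (4.3) holds. $\square$

Let $N\,dy$ be the image of $dz$ under $Y_\infty$. Put $\mathcal M_\infty(y)=\int_{-\infty}^yN$ and $\Pi=\pi(\mathcal M_\infty)$. Then $\Pi_y=-yN$ and $\int\Pi=\|Y_\infty\|^2$, so $(N,\Pi)$ is a profile. Also $N$ is bounded, since $c_0N^\gamma\le\Pi$.

### 4.2. The decay estimate

Set $Z=Y-Y_\infty$ and $\mathcal U_\infty=\mathcal U(V_\infty,\kappa_\infty)$. Define
$$
E=H-H_*,\qquad \Delta=\int\big(\mathcal U_\infty-\mathcal U(V_\infty,\kappa)\big)dz,\qquad \mathcal B=\int B\big(q\,\big|\,\pi(\mathcal M)^{1/\gamma}\big)dy .
$$
All three are nonnegative. The quantity $\Delta$ measures the entropy still to be produced, and it is nonincreasing.

**Lemma 4.2.** *We have $\varepsilon^2\|W\|^2+\|Z\|^2+\mathcal B\lesssim e^{-2\tau}$.*

*Proof.* Put $\Lambda=\frac\gamma{\gamma-1}\pi^{1-1/\gamma}$. In the mass coordinate,
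$$\mathcal B=\int(\mathcal U(V,\kappa)-\Lambda\kappa)\,dz+\int\pi\,dY .$$
By (4.3), $\Lambda\kappa_\infty=\gamma\,\mathcal U_\infty=\mathcal U_\infty+\pi V_\infty$. Using (4.4), we obtain
$$
\tfrac12\varepsilon^2\|W\|^2+\tfrac12\|Z\|^2+\mathcal B=E+\gamma\int\mathcal U_\infty\Big(1-\frac\kappa{\kappa_\infty}\Big)dz\le E+\gamma\Delta. \tag{4.5}
$$

Next, approximate $Y_\infty$ in $L^2$ by Lipschitz functions whose derivatives are nonnegative and increase to $V_\infty$. By monotone convergence, (4.2) holds with $\varphi=Y_\infty$. Subtract this identity from (3.6). For $\Gamma=\varepsilon^2\langle W,Z\rangle$ the result is
$$
\Gamma'=\varepsilon^2\|W\|^2-(1+O(\varepsilon^2))\langle W,Z\rangle-\langle Y,Z\rangle+\int\mathcal P(V-V_\infty)\,dz .
$$
Convexity in $V$ gives $\mathcal P(V-V_\infty)\le\mathcal U(V_\infty,\kappa)-\mathcal U(V,\kappa)$. Also $2\langle Y,Z\rangle=\|Y\|^2-\|Y_\infty\|^2+\|Z\|^2$. Hence
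$$
\Gamma'\le\tfrac32\varepsilon^2\|W\|^2-(1+O(\varepsilon^2))\langle W,Z\rangle-\tfrac12\|Z\|^2-E-\Delta .
$$
Let $\mathcal L=E+2\Gamma$. Since $E'=-(1+O(\varepsilon^2))\|W\|^2$, for large $\tau$ we have
$$
\mathcal L'\le-2\mathcal L-2\Delta-\|W+Z\|^2+C\varepsilon^2(\|W\|^2+\|Z\|^2)\le-2\mathcal L-2\Delta+C\varepsilon^2\|Z\|^2 .
$$

By (4.5), $|\Gamma|\le\varepsilon(E+\gamma\Delta)$. As $\varepsilon\le\frac14$, it follows that
$$
E\le2\mathcal L+4\gamma\varepsilon\Delta,\qquad \|Z\|^2\le4\mathcal L+C\Delta. \tag{4.6}
$$
Therefore $\mathcal L'\le-(2-C_1\varepsilon^2)\mathcal L-\Delta$ for $\tau\ge\tau_1$, with $\tau_1$ large. By (2.2), the integrating factor $\chi=\exp(2\tau-C_1\int_{\tau_1}^\tau\varepsilon^2)$ is comparable to $e^{2\tau}$. We get
$$
\chi(\tau)\mathcal L(\tau)+\int_{\tau_1}^\tau\chi\Delta\,d\tau'\le C .
$$
Since $\Delta$ is nonincreasing, the integral is at least $c\chi(\tau)\Delta(\tau)$ for $\tau\ge\tau_1+1$. By (4.6),
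$$\chi\big(\tfrac12E+(c-2\gamma\varepsilon)\Delta\big)\le C.$$
Thus $E+\Delta\lesssim e^{-2\tau}$, and (4.5) completes the proof. $\square$

**Proof of Theorem 1.2.** We have $W_2(n,N)=\|Z\|$ and $R^\alpha\int\rho|u-\bar u|^2=\varepsilon^2\|W\|^2$. By (1.11), (4.4) and the Cauchy–Schwarz inequality,
$$
\|P-\pi(\mathcal M)\|_{L^1}\lesssim\mathcal B^{1/2}\Big(\int P\,dy+\langle Y_\infty,Y\rangle\Big)^{1/2}\lesssim\mathcal B^{1/2}.
$$
Moreover, $\pi(\mathcal M(y))=-\int Y_\infty\mathbf 1_{Y<y}\,dz$, and the same formula holds for $\Pi$ with $Y_\infty$ in place of $Y$. So
$$\|\pi(\mathcal M)-\Pi\|_{L^1}\le\int|Y_\infty||Z|\,dz\lesssim\|Z\|.$$
Since $e^{-\tau}=R^{-1}\asymp(1+t)^{-\frac{1+\lambda}{\gamma+1}}$, Lemma 4.2 gives (1.10) for large $t$. For bounded $t$, the left side of (1.10) is bounded by the mass, energy and moment bounds.

We turn to the density. The function $\mathcal U(V,\kappa)-\Lambda\kappa+\pi V$ is nonnegative, and its integral is at most $\mathcal B$. It tends to infinity as $V\to0$ or $V\to\infty$. For $\kappa=\kappa_\infty$ it vanishes only at $V=V_\infty$. Thus (4.1) and $\mathcal B\to0$ imply that $V\to V_\infty$ in measure. Consequently
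$$
\int\frac n{1+n}\,dy=\int\frac V{1+V}\,dz\to\int\frac N{1+N}\,dy .
$$
Also $n\rightharpoonup N$ weakly in $L^1$, since $W_2(n,N)\to0$ and $n$ is bounded in $L^\gamma$. Therefore
$$
\int\frac{(n-N)^2}{(1+N)^2(1+n)}\,dy=\int\Big(\frac N{1+N}-\frac n{1+n}+\frac{n-N}{(1+N)^2}\Big)dy\to0 .
$$
The Cauchy–Schwarz inequality gives $n\to N$ in $L^1$ on bounded intervals, and the second moment controls the tails. Hence $\|\rho-\bar\rho\|_{L^1}\to0$.

Finally, take a solution (1.5) with a profile (2.4), set its velocity to zero in the vacuum, and translate it by $x_0\ne0$. This is an entropy solution with the same limiting profile. For it,
$$
R^{-1}W_2(\rho,\bar\rho)=\frac{M^{1/2}|x_0|}R,\qquad R^\alpha\|p-\bar p\|_{L^1}=(1+o(1))\frac{|x_0|\,\|\Pi_y\|_{L^1}}R .
$$
So the exponent in (1.10) is optimal. $\square$
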